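\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{IMThm}{Main Theorem}
\newtheorem{Main}{Main Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\GS}{{\mathbb G}_\Sigma}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\QQ}{{\mathcal Q}}

\begin{document}

\title[Normal congruences and umbilic points]{Total Curvature of the Normal Congruence and Umbilic Points of Weingarten Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normal congruence of a surface in a 3-dimensional space form carries a Lorentzian metric. This metric degenerates at umbilic points, and elsewhere it is known to be flat iff the surface is Weingarten. We extend this result across umbilic points and make it quantitative. The index of an isolated umbilic on a smooth surface is at most $1+\tau/4$, where $\tau$ is the logarithmic growth rate of the total absolute curvature of the congruence. Examples show that this is optimal up to the value of the constant. We also prove that the conjectures of Loewner and Carath\'eodory, which are false for general smooth surfaces, hold for all Weingarten surfaces of class $C^{3,1}$.
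\end{abstract}

\maketitle

\section{Normal congruences in 3-dimensional space forms}

Let $M$ be one of the Riemannian space forms ${\mathbb E}^3$, ${\mathbb S}^3$, ${\mathbb H}^3$ or one of the Lorentzian space forms ${\mathbb E}^3_1$, $d{\mathbb S}^3$, $Ad{\mathbb S}^3$. Let $S$ be a connected oriented surface immersed in $M$, space-like in the Lorentzian case, with principal curvatures $\lambda_1\geq\lambda_2$. We write
\[
H={\textstyle\frac12}(\lambda_1+\lambda_2),\qquad s=\lambda_1-\lambda_2,\qquad S^*=\{s>0\}.
\]
The geodesics normal to $S$ form a Lagrangian surface $\Sigma$ in the space of oriented geodesics, and we parameterize $\Sigma$ by $S$. The neutral K\"ahler metric induces on it a metric $\GS$, which is Lorentzian on $S^*$ and vanishes at the umbilic points.

We call $S$ {\it Weingarten} if $d\lambda_1\wedge d\lambda_2=0$ almost everywhere on $S^*$. For $C^{2,1}$ surfaces this means, by the area formula, that the curvature diagram $(\lambda_1,\lambda_2)(S)$ has measure zero. No ellipticity or regularity of the curvature relation is implied.

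Guilfoyle and Klingenberg \cite{GK} proved that a surface in ${\mathbb E}^3$ or ${\mathbb E}^3_1$ is Weingarten iff $\GS$ is flat. This was extended to ${\mathbb H}^3$ in \cite{GG} and to all non-flat pseudo-Riemannian space forms in \cite{An}. The statement in \cite{GK} is for $C^2$ surfaces, but the curvature computation uses four derivatives, which is the hypothesis made in \cite{GG}. All of these results concern non-umbilic points. In this paper we carry the characterisation across the umbilic points, beginning with:

\begin{IMThm}
A $C^{2,1}$ surface $S$ is Weingarten iff $\GS$ is flat on $S^*$, iff $S^*$ is covered by $C^{1,1}$ charts in which $\GS=2\,du\,dv$. If $S$ is also simply connected then, whatever its umbilic set, the charts can be chosen with transition maps $(u,v)\mapsto\pm(u,v)+\text{const}$.
\end{IMThm}

For smooth surfaces the local coordinates go back to Lie and Weingarten \cite[Chapter VIII]{Eis}. The additions here are the lower regularity and the absence of boosts in the holonomy around umbilic points.

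Our principal result measures an umbilic point by the failure of flatness around it. The total absolute curvature of $\GS$ over a set $R\subset S^*$ turns out to be
\begin{equation}\label{e:T}
\TT(R)=\iint_R\frac{|d\lambda_1\wedge d\lambda_2|}{(\lambda_1-\lambda_2)^2}.
\end{equation}
Let $o$ be an isolated umbilic and $D$ a closed disc about $o$ containing no other. Let $U_\delta$ be the component of $D\cap\{s<\delta\}$ that contains $o$, and put
\[
T(\delta)=\TT(D\setminus U_\delta),\qquad\qquad \tau=\liminf_{\delta\to0}\frac{T(\delta)}{\log(1/\delta)}.
\]
The number $\tau$ does not depend on $D$. It vanishes on Weingarten surfaces and is finite at a generic umbilic.

\begin{IMThm}
Let $o$ be an isolated umbilic point of $S$ with index $j$.
\begin{enumerate}
\item[(a)] If $S$ is $C^\infty$, then $j\leq1+\tau/4$.
\item[(b)] If $S$ is $C^{3,1}$ and $\TT(D\setminus\{o\})<\infty$, in particular if $S$ is Weingarten, then $j\leq1$.
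\item[(c)] If $S$ is $C^3$ and satisfies $W(\lambda_1,\lambda_2)=0$, where $W$ is $C^1$ and $dW\neq0$ at $(\lambda_1(o),\lambda_2(o))$, then $j\leq 1$.
\end{enumerate}
\end{IMThm}

The bound $j\leq1$ is Loewner's conjecture, and it is attained at the pole of a spheroid. For general smooth surfaces the conjecture is false: counterexamples were announced by Alp\"oge, who credits J.-P. Smith, and were simplified by Ando and Umehara \cite{AU}.

The bound was known for analytic surfaces \cite{Ham}. For Weingarten surfaces it was known under ellipticity-type conditions \cite{Hopf} \cite{HW} \cite{GMT}; see also \cite{FX} for negatively curved surfaces. When the curvature diagram of a smooth surface has a tangent of finite non-zero slope, Cheng \cite{Cheng} has determined the leading Taylor term at the umbilic. Part (b) allows relations of any type and contact of infinite order with the tangent sphere.

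Both the logarithmic rate and the linear dependence on the index in (a) are optimal:

\begin{IMThm}
There is a constant $C$ such that, for each integer $k\geq1$, some smooth surface in ${\mathbb E}^3$, and some smooth space-like surface in ${\mathbb E}^3_1$, has an isolated umbilic of index $1+k/2$ with $\tau\leq Ck$.
\end{IMThm}

Thus the infimum of $\tau$ over smooth umbilics of index $1+k/2$ lies between $2k$ and $Ck$. Our last result allows arbitrary umbilic sets:

\begin{IMThm}
Let $S$ be $C^{3,1}$. No relatively compact component $\Omega$ of $S^*$ with $\TT(\Omega)<\infty$ is a disc. In particular, an immersed $C^{3,1}$ Weingarten sphere is either totally umbilic or has a disconnected umbilic set.
\end{IMThm}

So Carath\'eodory's conjecture, that there are at least two umbilics, holds for Weingarten spheres, convex or not. It too fails for general smooth surfaces \cite{AU}. For analytic Weingarten spheres in ${\mathbb E}^3$ it follows from Voss's theorem that these are rotational \cite{Voss}.

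We do not know whether $1/4$ is the best constant, nor whether $C^{3,1}$ can be lowered to $C^3$ when no assumption is made on the relation.

Section 2 computes the curvature of $\GS$ and relates it to the spreading of null lines. Section 3 contains the proofs of the Main Theorems.

\section{The Lorentzian metric on a normal congruence}

\subsection{Curvature}

Tangent vectors to the space of oriented (time-like) geodesics are normal Jacobi fields. The symplectic form is $\langle Y,Z'\rangle-\langle Y',Z\rangle$, and the complex structure is rotation $J$ through a right angle about the geodesic. Hence, up to a constant factor which plays no role here, the neutral metric is ${\mathbb G}(Y,Y)=2\langle JY,Y'\rangle$.

On $S^*$ let $e_1,e_2$ be an oriented orthonormal frame of principal directions, with dual frame $\theta^1,\theta^2$. It is unique up to a common sign. If $S$ is $C^{2,1}$, then the frame is locally Lipschitz on $S^*$, and $H$ and $s$ are locally Lipschitz on all of $S$. In that case curvature is understood in the sense of distributions.

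\begin{Prop}\label{p:curv}
Let $S$ be $C^{2,1}$ and put $\alpha=\sqrt s\,\theta^1$, $\beta=\sqrt s\,\theta^2$ and $\omega=dH/s$. Then on $S^*$
\begin{equation}\label{e:str}
\GS=2\alpha\beta,\qquad d\alpha=-\omega\wedge\alpha,\qquad d\beta=\omega\wedge\beta,
\end{equation}
and the Gauss curvature ${\mathbb K}$ of $\GS$ is given by
\begin{equation}\label{e:K}
{\mathbb K}\,\alpha\wedge\beta=d\omega=-\frac{ds\wedge dH}{s^2}=-\frac{d\lambda_1\wedge d\lambda_2}{s^2}.
\end{equation}
\end{Prop}

\begin{proof}
Let $A$ be the shape operator. A vector $X$ tangent to $S$ corresponds to the Jacobi field with $Y(0)=X$ and $Y'(0)=-AX$. So
\[
\GS(X,X)=-2\langle JX,AX\rangle=2s\,\theta^1(X)\theta^2(X),
\]
as in \cite{An}. If $\nabla e_1=\phi\,e_2$, then $d\theta^1=\phi\wedge\theta^2$ and $d\theta^2=-\phi\wedge\theta^1$. The Codazzi equations read $d(\lambda_1\theta^1)=\lambda_2\,d\theta^1$ and $d(\lambda_2\theta^2)=\lambda_1\,d\theta^2$, that is,
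\begin{equation}\label{e:cod}
d\theta^1=-\frac{d\lambda_1}{s}\wedge\theta^1,\qquad\qquad d\theta^2=\frac{d\lambda_2}{s}\wedge\theta^2 .
\end{equation}
Substituting $\lambda_1=H+s/2$ and $\lambda_2=H-s/2$ gives (\ref{e:str}). These are the structure equations of a null coframe, so $\omega$ is the Levi-Civita form and $d\omega$ is the curvature form. Finally, $d(f\,dH)=df\wedge dH$ holds for Lipschitz functions, which gives (\ref{e:K}).
\end{proof}

This justifies (\ref{e:T}). It also shows that the null lines of $\GS$ are the lines of curvature of $S$. We call the integral curves of $e_i$ the {\it $i$-lines}.

\subsection{Null lines}

In this subsection $S$ is $C^3$. We work on a planar domain, in $S^*$ or in a covering of $S^*$, on which $e_1$ and $e_2$ are globally defined. A {\it box} is a compact rectangle in a $C^1$ chart whose coordinate lines are the 1-lines and the 2-lines. For an oriented arc $\gamma$ of a 1-line or a 2-line we define, respectively,
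\[
E(\gamma)=\exp\int_\gamma\frac{d\lambda_2}{s}\qquad\text{or}\qquad E(\gamma)=\exp\left(-\int_\gamma\frac{d\lambda_1}{s}\right).
\]
As the next proof shows, this is the factor by which neighbouring lines spread apart along $\gamma$.

\begin{Lem}\label{l:spread}
Let $B$ be a box, $\Gamma$ a $C^1$ Jordan curve of length $L$ disjoint from $B$, and $e$ one of $\pm e_1,\pm e_2$. Suppose that the forward $e$-orbit of each $p\in B$ reaches $\Gamma$, and does not return to $B$ after leaving it. Let $\gamma(p)$ be this orbit up to its first point on $\Gamma$. Then
\[
\iint_BE(\gamma(p))\,dA(p)\leq C_B\,L,
\]
where $C_B$ is independent of $\Gamma$. Lengths and areas refer to the metric of $S$.
\end{Lem}

\begin{proof}
We treat $e=e_1$, the other cases being alike. Let $I$ be the side through which the orbits leave $B$, parameterized by arc-length $q$. If the orbit of $p$ leaves at $q$, then $E(\gamma(p))/E(\gamma(q))$ is bounded in terms of $B$. So it suffices to show that $\int_IE(\gamma(q))\,dq\leq L$.

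Let $\Psi(q,t)$ be the flow of $e_1$ starting on $I$. By (\ref{e:cod}), the Lie derivative of $\theta^2$ along $e_1$ is $s^{-1}e_1(\lambda_2)\,\theta^2$. Hence $\Psi$ is a local $C^1$ diffeomorphism and $\Psi^*\theta^2=\pm E(q,t)\,dq$, where $E(q,t)$ is the factor $E$ of the arc from $q$ to $\Psi(q,t)$.

The first hitting time $t(q)$ of $\Gamma$ is lower semicontinuous. Its graph $Z$ is therefore a Borel subset of the $C^1$ curve $\Psi^{-1}(\Gamma)$. Since no orbit returns to $B$, the arcs $\gamma(q)$ are pairwise disjoint, and so $\Psi$ is injective on $Z$. The area formula gives
\[
\int_IE(\gamma(q))\,dq=\int_Z|\Psi^*\theta^2|=\int_{\Psi(Z)}|\theta^2|\leq L. \qedhere
\]
\end{proof}

In the opposite direction, flatness forces the null lines to spread as $s$ decreases.

\begin{Lem}\label{l:tri}
Let $\Gamma$ be a $C^1$ Jordan curve on which $s=\delta$. Let $\gamma^1$ and $\gamma^2$ be arcs of a 1-line and a 2-line, running from a point $p$ to $\Gamma$. Suppose that, together with an arc of $\Gamma$, they bound a closed disc $R$ in the domain. Then
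\[
\TT(R)\geq\log\frac{s(p)}{\delta\,E(\gamma^1)E(\gamma^2)}-\frac1\delta\int_\Gamma|dH|.
\]
\end{Lem}

\begin{proof}
We have $d\lambda_2/s=\omega-\frac12d\log s$ and $-d\lambda_1/s=-\omega-\frac12d\log s$. Therefore
\[
\log\big(E(\gamma^1)E(\gamma^2)\big)=\log\frac{s(p)}{\delta}+\int_{\gamma^1}\omega-\int_{\gamma^2}\omega .
\]
By Stokes' theorem, the difference of the two integrals equals $\pm\iint_Rd\omega$ plus the integral of $\omega=dH/\delta$ over an arc of $\Gamma$. Now use (\ref{e:K}).
\end{proof}

\subsection{Level curves}

Let $\Omega$ be a relatively compact open subset of $S$, and for $\delta>0$ put
\[
\ell(\delta)=\text{length}\,(\Omega\cap\{s=\delta\}),\qquad\qquad V(\delta)=\frac1\delta\int_{\Omega\cap\{s=\delta\}}|dH|.
\]
The coarea formula and (\ref{e:K}) give
\begin{equation}\label{e:coarea}
\int_\eta^\infty V(\delta)\,\frac{d\delta}{\delta}=\TT(\Omega\cap\{s>\eta\}).
\end{equation}
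If $S$ is $C^{3,1}$, then $s$ is $C^{1,1}$ on $S^*$. Almost every $\delta>0$ is then a regular value, because Sard's theorem holds for $C^{1,1}$ functions of two variables \cite{Bates}.

\begin{Lem}\label{l:level}
\begin{enumerate}
\item[(i)] If $S$ is $C^{3,1}$ and $\TT(\Omega\cap S^*)<\infty$, there is a sequence of regular values $\delta\to0$ along which $V(\delta)$ is bounded and $\delta\,\ell(\delta)^2\to0$.
\item[(ii)] If $S$ is $C^\infty$, then $\int_0^1\delta^{\varepsilon-1}\ell(\delta)\,d\delta<\infty$ for every $\varepsilon>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
By the coarea formula, $\int_0^\eta\ell\,d\delta$ is the integral of $|\nabla s|$ over $\Omega\cap\{0<s<\eta\}$. Cover $\overline\Omega$ by finitely many coordinate squares. In each, choose an orthonormal frame and put $q_1=A_{11}-A_{22}$ and $q_2=2A_{12}$. Then $s^2=q_1^2+q_2^2$, so $|q_i|\leq s$ and $|\nabla s|\leq|\nabla q_1|+|\nabla q_2|$. Let $q$ be the restriction of $q_1$ or $q_2$ to a coordinate segment. The constants below are uniform over the segments.

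(i) Here $q$ is $C^{1,1}$. With $\chi(q)=\max(-\eta,\min(q,\eta))$ we have
\[
\int_{|q|<\eta}(q')^2=\big[\chi(q)q'\big]-\int\chi(q)q''\leq C\eta .
\]
By Fubini's theorem, the integral of $|\nabla s|^2$ over $\Omega\cap\{0<s<\eta\}$ is $O(\eta)$. The area of this set tends to zero with $\eta$, so the Cauchy--Schwarz inequality gives $\int_0^\eta\ell\,d\delta=o(\eta^{1/2})$.

By (\ref{e:coarea}), the mean of $V$ over $[\eta,2\eta]$ is at most $2\TT(\Omega\cap S^*)$. The mean of $\ell$ is $o(\eta^{-1/2})$. Choose a regular value $\delta\in[\eta,2\eta]$ at which each function is at most three times its mean.

(ii) Fix an integer $m>1/\varepsilon$ and divide the segment into $O(\eta^{-1/m})$ intervals of length at most $\eta^{1/m}$. On each there is a Taylor polynomial $Q$ of degree less than $m$ with $|q-Q|\leq C\eta$ and $\int|q'-Q'|\leq C\eta$. As $Q$ has at most $m$ monotone pieces, the integral of $|Q'|$ over $\{|Q|<(C+1)\eta\}$ is $O(\eta)$. Each interval thus contributes $O(\eta)$ to $\int_{|q|<\eta}|q'|$. Hence $\int_0^\eta\ell\,d\delta=O(\eta^{1-1/m})$, and the claim follows by summing over dyadic intervals.
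\end{proof}

\section{Weingarten surfaces and umbilic points}

\subsection{Flat congruences}

\begin{Main}
A $C^{2,1}$ surface $S$ is Weingarten iff $\GS$ is flat on $S^*$, iff $S^*$ is covered by $C^{1,1}$ charts in which $\GS=2\,du\,dv$. If $S$ is also simply connected then, whatever its umbilic set, the charts can be chosen with transition maps $(u,v)\mapsto\pm(u,v)+\text{const}$.
\end{Main}

\begin{proof}
The first equivalence is (\ref{e:K}). If $d\omega=0$, then locally $\omega=dt$ with $t$ Lipschitz. By (\ref{e:str}) the forms $e^t\alpha$ and $e^{-t}\beta$ are closed, and their primitives $u,v$ are the required coordinates.

Conversely, suppose that $\GS=2\,du\,dv$. Up to order and a common sign, $du=e^t\alpha$ and $dv=e^{-t}\beta$ for a Lipschitz function $t$. Then (\ref{e:str}) gives $(dt-\omega)\wedge\alpha=(dt-\omega)\wedge\beta=0$. So $\omega=dt$ is closed.

Now let $S$ be Weingarten and simply connected. For $\delta>0$ the form $dH/\max(s,\delta)$ is defined on all of $S$. Its exterior derivative vanishes almost everywhere, both on $\{s>\delta\}$ and on $\{s\leq\delta\}$, so it is exact. Hence $\omega$ has a primitive on $\{s>\delta\}$.

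Every loop in $S^*$ lies in such a set, so $\omega$ has a primitive $t$ on all of $S^*$. The closed forms $e^t\alpha$ and $e^{-t}\beta$ are then globally defined up to a common sign.
\end{proof}

\subsection{Isolated umbilics}

We use two classical facts about a $C^1$ vector field in the plane \cite{Bend} \cite[Chapter VII]{Hart}.

\begin{enumerate}
\item[(P1)] On a simply connected domain without zeros, no orbit is closed or meets a transversal arc twice, and no half-orbit stays in a compact set.
\item[(P2)] Suppose that the only zero $o$ in a closed disc is an interior point of index $n\geq2$. Then the disc contains $2n-2$ orbits, each tending to $o$ in both directions, which together with $o$ bound pairwise disjoint open discs.
\end{enumerate}

Fact (P2) follows from Bendixson's formula $2n=2+n_e-n_h$, where $n_e$ and $n_h$ count the elliptic and hyperbolic sectors. We call these open discs {\it petals}. For earlier work on Loewner's conjecture through elliptic sectors see \cite{Laz}.

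Let $o$ be an isolated umbilic of index $j>1$ on a $C^3$ surface. Pass to the double cover $\tilde D\to D$ branched at $o$. The lifted principal line fields have the integer index $2j-1$, so $e_1$ and $e_2$ are globally defined on $\tilde D\setminus\{o\}$. A suitable positive multiple of $e_1$ extends by zero to a $C^1$ field. By (P2) there are $N=4(j-1)$ disjoint petals $P_1,\dots,P_N$ bounded by 1-lines.

Consider one petal $P$. Let $e$ be whichever of $\pm e_2$ points into $P$ along $\partial P\setminus\{o\}$. The forward orbits of $e_1$, $-e_1$ and $e$ from any $p\in P$ remain in $P$, and we claim that they tend to $o$. A limit point in $P$ would force the orbit to cross a transversal twice, contrary to (P1). For $\pm e_1$, a limit point on $\partial P\setminus\{o\}$ is excluded in the same way, using a transversal that ends there. For $e$ it is excluded because orbits near such a point have just entered $P$. This proves the claim.

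By (P1), these three orbits meet only at $p$, and none of them returns to a box in $P$ after leaving it. Lemma \ref{l:spread} therefore applies to each of them, for any box $B\subset P$ and any $C^1$ Jordan curve that encloses $o$ and is close enough to it.

In the next proposition $\ell$ and $V$ refer to the interior of $D$.

\begin{Prop}\label{p:key}
There is a constant $C$ such that, for all sufficiently small regular values $\delta$ of $s$,
\[
T(\delta)\geq4(j-1)\left(\log\frac1{\delta\,\ell(\delta)^2}-2V(\delta)-C\right).
\]
\end{Prop}

\begin{proof}
The outer boundary of $U_\delta$ is a $C^1$ Jordan curve in $\{s=\delta\}$ that encloses $o$. It shrinks to $o$ as $\delta\to0$, since $s$ has a positive minimum on each small circle about $o$. Its preimage $\Gamma\subset\tilde D$ is a Jordan curve, bounding a closed disc $\Delta$, and
\[
\text{length}\,\Gamma\leq2\ell(\delta),\qquad\qquad\frac1\delta\int_\Gamma|dH|\leq2V(\delta).
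\]

For each $i$, fix a box centred on $\partial P_i\setminus\{o\}$ and a smaller box $B_i$ in its intersection with $P_i$. Take $\delta$ so small that $\Delta$ misses these boxes. For $p\in B_i$, let $\gamma^+$, $\gamma^-$ and $\gamma^0$ be the forward orbits of $e_1$, $-e_1$ and $e$, each stopped at its first point on $\Gamma$. By Lemma \ref{l:spread} there is a point $p_i\in B_i$ whose three arcs satisfy
\[
E(\gamma_i^+)+E(\gamma_i^-)+E(\gamma_i^0)\leq C_1\,\ell(\delta),
\]
with $C_1$ independent of $\delta$.

The arc $\gamma_i^0\cup\gamma_i^\pm$ is a cross-cut of the exterior of $\Delta$. Together with one of the two arcs of $\Gamma$ between its ends, it bounds a closed disc $R_i^\pm\subset\tilde D$ whose interior misses $\Delta$. Lemma \ref{l:tri} gives
\begin{equation}\label{e:each}
\TT(R_i^\pm)\geq\log\frac1{\delta\,\ell(\delta)^2}-2V(\delta)-C .
\end{equation}

It remains to show that these $2N$ discs have disjoint interiors. The closed petals meet only at $o$, so their union does not separate the plane. We can thus join $p_i$ to $\partial\tilde D$ by a path $\sigma_i$ that first follows $-e$ to $\partial P_i$, and afterwards avoids $o$ and all the open petals. These paths can be kept in a compact set that is independent of $\delta$ and does not contain $o$. For small $\delta$, the path $\sigma_i$ then misses $\Delta$ and meets the $3N$ arcs only at $p_i$. Hence $\sigma_i\setminus\{p_i\}$ lies outside all the discs.

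For $m\neq i$, the three arcs from $p_m$, without their ends on $\Gamma$, are joined to $\sigma_m$ and do not meet $\partial R_i^\pm$. So they lie outside $R_i^\pm$. At $p_i$, the arc $\gamma_i^\mp$ and the path $\sigma_i$ leave on the same side of the corner $\gamma_i^0\cup\gamma_i^\pm$. So $\gamma_i^\mp$ also misses the interior of $R_i^\pm$.

The interior of each disc is therefore a component of the complement of $\Delta$ and the $3N$ arcs. These components have different boundaries, so they are disjoint. All of them lie in $\tilde D\setminus\Delta$, whose total curvature is at most $2T(\delta)$. Adding the $2N$ inequalities (\ref{e:each}) completes the proof.
\end{proof}

\begin{Main}
Let $o$ be an isolated umbilic point of $S$ with index $j$.
\begin{enumerate}
\item[(a)] If $S$ is $C^\infty$, then $j\leq1+\tau/4$.
\item[(b)] If $S$ is $C^{3,1}$ and $\TT(D\setminus\{o\})<\infty$, in particular if $S$ is Weingarten, then $j\leq1$.
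\item[(c)] If $S$ is $C^3$ and satisfies $W(\lambda_1,\lambda_2)=0$, where $W$ is $C^1$ and $dW\neq0$ at $(\lambda_1(o),\lambda_2(o))$, then $j\leq 1$.
\end{enumerate}
\end{Main}

\begin{proof}
Suppose throughout that $j>1$.

(a) We may assume that $\tau<\infty$. Fix $\varepsilon\in(0,\frac12)$ and let $\eta\to0$ through a sequence with $T(\eta)/\log(1/\eta)\to\tau$. By (\ref{e:coarea}) and Lemma \ref{l:level}(ii),
\[
\int_\eta^{\eta^{1-\varepsilon}}\big(V(\delta)+\delta^\varepsilon\ell(\delta)\big)\frac{d\delta}{\delta}\leq T(\eta)+O(1).
\]
The interval of integration has measure $\varepsilon\log(1/\eta)$ with respect to $d\delta/\delta$. It therefore contains a regular value $\delta$ at which $V(\delta)$ and $\delta^\varepsilon\ell(\delta)$ are bounded independently of $\eta$. By Proposition \ref{p:key},
\[
T(\eta)\geq T(\delta)\geq4(j-1)(1-2\varepsilon)(1-\varepsilon)\log(1/\eta)-O(1).
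\]
Letting $\eta\to0$ and then $\varepsilon\to0$ gives $\tau\geq4(j-1)$.

(b) Along the sequence of Lemma \ref{l:level}(i), Proposition \ref{p:key} gives $T(\delta)\to\infty$. This is a contradiction.

(c) After shrinking $D$, we can write $\lambda_i=c_i(w)$. Here $(c_1,c_2)$ is a regular $C^1$ parameterization of $\{W=0\}$, and $w$ is continuous on $D$, is $C^1$ away from $o$, and vanishes only at $o$. We may assume that $w>0$ on $D\setminus\{o\}$. Then $c_1-c_2$ is positive for small $w>0$ and vanishes at $w=0$, so $c_1'(0)\geq c_2'(0)$. These derivatives are not both zero, so either $c_1'(0)>0$ or $c_2'(0)<0$.

In the first case, an arc $\gamma$ of a 2-line from $p$ to $p'$ has
\[
E(\gamma)=\exp\int_{w(p')}^{w(p)}\frac{c_1'(w)}{c_1(w)-c_2(w)}\,dw .
\]
The integrand is positive near $w=0$. So $E(\gamma)$ has a positive lower bound when $p$ lies in a fixed box and $p'$ is near $o$. In the second case the same holds for 1-lines. Now apply Lemma \ref{l:spread} to a box in a petal, taking for $\Gamma$ a small circle about $o$. The length of $\Gamma$ can be made arbitrarily small, which is a contradiction.
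\end{proof}

\subsection{Umbilics with logarithmic growth}

For a real function $f$ of $z=x+iy$, put $q(f)=f_{xx}-f_{yy}+2if_{xy}$. The eigenvalues of the Hessian of $f$ differ by $|q(f)|$, and one eigen-direction has angle $\frac12\arg q(f)$.

The counterexamples in \cite{AU}, like those of Alp\"oge and Smith, start from a doubly periodic function for which $q$ has no zeros. We borrow the function of \cite{AU}, with its sign reversed:
\[
F=\sin^4y+3\sin^2y-\sin^4x-3\sin^2x-\sin x\sin y ,
\]
\[
\Lambda=q(F)=16(\sin^4x+\sin^4y)-12-2i\cos x\cos y .
\]
On the grid $\{\cos x\cos y=0\}$ we have $\Lambda\geq4$, and off the grid $\Lambda$ is not real. So $\Lambda$ avoids $(-\infty,0]$. By periodicity, $|\Lambda|$ has a positive lower bound, and $|\arg\Lambda|\leq\pi-4\varepsilon$ for some $\varepsilon\in(0,\pi/8)$.

If $|\arg\xi|\leq2\varepsilon$, then $\xi$ and any value of $\Lambda$ lie in a convex cone of opening at most $\pi-2\varepsilon$ inside $\{|\arg|\leq\pi-4\varepsilon\}$. Hence, for a constant $c>0$,
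\begin{equation}\label{e:cone}
\operatorname{dist}\big(\xi+a\Lambda,(-\infty,0]\big)\geq c|\xi|\qquad\text{whenever } |\arg\xi|\leq2\varepsilon \text{ and } a\geq0 .
\end{equation}

In \cite{AU} the oscillations fill a punctured disc. We confine them to a thin cusp by adding copies of $F$ at successively higher frequencies, in the manner of Nash's corrugations. On the cylinder $Z=({\mathbb R}/2\pi{\mathbb Z})\times{\mathbb R}$ define
\[
\QQ h=e^xq(e^{-x}h)=q(h)-2h_x-2ih_y+h .
\]

\begin{Lem}\label{l:wall}
There are $y_0>0$ and a smooth real function $h$ on $Z$, equal to $1$ outside $\{0<y<y_0\}$, such that $\QQ h$ has no zeros and has a continuous argument equal to $0$ for $y\leq0$ and to $-2\pi$ for $y\geq y_0$.
\end{Lem}

\begin{proof}
Choose angles $0=\psi_0>\psi_1>\dots>\psi_n=-2\pi$, with steps less than $\varepsilon$, such that $e^{i\psi_m}=\bar\zeta_m^2/|\zeta_m|^2$ for non-zero Gaussian integers $\zeta_m$. If $\zeta$ is a positive integer multiple of $\zeta_m$, then $F_\zeta(z)=|\zeta|^{-2}F(\zeta z)$ is a function on $Z$. For a fixed $a\in C_c^\infty(Z)$,
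\begin{equation}\label{e:corr}
\QQ(aF_\zeta)=a\,e^{i\psi_m}\Lambda(\zeta z)+O(1/|\zeta|).
\end{equation}

We construct functions $h_m$, with $h_m-1$ compactly supported, and open sets $W_m\subset Z$ with the following properties:
\begin{itemize}
\item $W_m$ contains a lower end of $Z$, and $y$ is bounded above on $W_m$;
\item on $\overline W_m$, the function $\QQ h_m$ has no zeros and has a continuous argument that vanishes on a lower end;
\item this argument is within $\varepsilon$ of $\psi_m$ on $\partial W_m$.
\end{itemize}
Start with $h_0=1$ and $W_0=\{y<0\}$.

Given $h_m$ and $W_m$, let $X$ be a compact neighbourhood of $\partial W_m$ in $\overline W_m$ on which the argument is within $2\varepsilon$ of $\psi_{m+1}$. Choose $Y$ so that $\overline W_m$ and the support of $h_m-1$ lie in $\{y<Y-1\}$, and put $X'=\{y\leq Y\}\setminus W_m$. Let $a\in C_c^\infty(Z)$ be non-negative, zero on $W_m\setminus X$, and equal to a large constant on $X'$. Having fixed $a$, set
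\[
h_{m+1}=h_m+aF_\zeta,
\]
where $\zeta$ is a large multiple of $\zeta_{m+1}$.

Consider $G=e^{-i\psi_{m+1}}\QQ h_{m+1}$. On $X$ it avoids $(-\infty,0]$, by (\ref{e:cone}) and (\ref{e:corr}). On $X'$ the term $a\Lambda(\zeta z)$ dominates. So $G$ avoids $(-\infty,0]$ there too, and $|\arg G|<\varepsilon$ at those points of $X'$ for which $\zeta z$ lies on the grid.

On $X\cup X'$, we take $\psi_{m+1}$ plus the principal argument of $G$ as the argument of $\QQ h_{m+1}$. On the closure of $W_m\setminus X$ we have $\QQ h_{m+1}=\QQ h_m$, and we keep the old argument. The two choices agree on the overlap, which lies in $X$. Together they give a continuous argument on $\{y\leq Y\}$.

The grid, pulled back by $z\mapsto\zeta z$, cuts $Z$ into small squares. Let $W_{m+1}$ be the interior of the union of the closed squares that meet $\{y\leq Y-1\}$. Its boundary lies on the grid and in $X'$. This completes the inductive step.

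In the last step, $e^{-i\psi_n}\QQ h_{n-1}=1$ on $\{y\geq Y\}$. By (\ref{e:cone}) and (\ref{e:corr}), $G$ avoids $(-\infty,0]$ there as well. So the argument extends to all of $Z$, and it equals $\psi_n=-2\pi$ for large $y$. A translate of $h_n$ is the required function.
\end{proof}

\begin{Main}
There is a constant $C$ such that, for each integer $k\geq1$, some smooth surface in ${\mathbb E}^3$, and some smooth space-like surface in ${\mathbb E}^3_1$, has an isolated umbilic of index $1+k/2$ with $\tau\leq Ck$.
\end{Main}

\begin{proof}
Place $k$ translates of the function of Lemma \ref{l:wall} side by side:
\[
h^{(k)}(x,y)=1+\sum_{m=0}^{k-1}\big(h(x,y-my_0)-1\big).
\]
The argument of $\QQ h^{(k)}$ drops by $2\pi k$ across $\{0\leq y\leq ky_0\}$. The $C^3$ norm of $h^{(k)}$ and the positive infimum of $|\QQ h^{(k)}|$ are independent of $k$. Below, $C$ denotes constants independent of $k$, while the $O$-terms and the size of the disc may depend on $k$.

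In polar coordinates $(r,\varphi)$ on a small disc, with $|\varphi|<\pi$, put
\[
f=e^{-x}h^{(k)}(x,y),\qquad\qquad x=\frac1r,\quad y=-\frac\varphi r .
\]
Outside the cusp $\mathcal C=\{-ky_0r\leq\varphi\leq0\}$ we have $f=e^{-1/r}$. Each derivative of $f$ is bounded by $e^{-1/r}$ times a power of $1/r$. Hence $f$ extends smoothly to the disc and is flat at the origin. Let $S$ be its graph in ${\mathbb E}^3$ or ${\mathbb E}^3_1$.

On $\mathcal C$ we have
\[
dx=-r^{-2}dr,\qquad dy=-r^{-2}\big(r\,d\varphi+O(r)\,dr\big),
\]
and the second and third derivatives of $x$ and $y$ are $O(r^{-3})$ and $O(r^{-4})$. By the chain rule, $q(f)$ computed in the orthonormal polar frame is
\begin{equation}\label{e:qf}
r^{-4}e^{-1/r}\big(\QQ h^{(k)}+O(r)\big),
\end{equation}
and $|D^3f|\leq Cr^{-6}e^{-1/r}$ for small $r$. Formula (\ref{e:qf}) also holds outside $\mathcal C$, where $q(f)=f''-f'/r=r^{-4}e^{-1/r}(1-3r)$.

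The shape operator of $S$ in an orthonormal frame agrees up to sign with the Hessian of $f$, with an error that is $O(e^{-2/r})$ together with its first derivatives. It follows that
\[
C^{-1}r^{-4}e^{-1/r}\leq s\leq Cr^{-4}e^{-1/r},
\]
so the origin is an isolated umbilic. Moreover, one principal direction makes the angle $\frac12\arg\QQ h^{(k)}+O(r)$ with the radial direction. As $\varphi$ increases, $y$ decreases, so this angle increases by $\pi k$ around a circle. The index is therefore $1+k/2$.

Outside $\mathcal C$ the surface is rotational, and $d\lambda_1\wedge d\lambda_2=0$. On $\mathcal C$ we have $|\nabla\lambda_1||\nabla\lambda_2|/s^2\leq Cr^{-4}$, and $\mathcal C$ meets the circle of radius $r$ in an arc of length $ky_0r^2$. So the total curvature outside the disc of radius $\rho$ is at most $Ck/\rho$. For small $\delta$, the set $U_\delta$ contains the disc of radius $\rho=1/(2\log(1/\delta))$. Thus $T(\delta)\leq Ck\log(1/\delta)$.
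\end{proof}

\subsection{Closed surfaces}

\begin{Main}
Let $S$ be $C^{3,1}$. No relatively compact component $\Omega$ of $S^*$ with $\TT(\Omega)<\infty$ is a disc. In particular, an immersed $C^{3,1}$ Weingarten sphere is either totally umbilic or has a disconnected umbilic set.
\end{Main}

\begin{proof}
Suppose that $\Omega$ is a disc. Then $e_1$ and $e_2$ are globally defined on $\Omega$. Fix a box $B\subset\Omega$, and let $\delta<\min_Bs$ be a regular value.

Since $s=0$ on $\partial\Omega$, the component of $\{s\geq\delta\}$ containing $B$ is a compact domain in $\Omega$. Its outer boundary is a $C^1$ Jordan curve $\Gamma\subset\{s=\delta\}$ that encloses $B$. By (P1), the forward orbits of $e_1$ and $e_2$ from each $p\in B$ reach $\Gamma$, do not return to $B$, and meet only at $p$. Stopped at $\Gamma$, they form a cross-cut of the disc bounded by $\Gamma$, and so cut off a disc $R\subset\Omega$.

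By Lemma \ref{l:spread} we can choose $p$ so that both arcs satisfy $E\leq C_1\ell(\delta)$, with $C_1$ independent of $\delta$. Lemma \ref{l:tri} then gives
\[
\TT(\Omega)\geq\TT(R)\geq\log\frac1{\delta\,\ell(\delta)^2}-V(\delta)-C .
\]
Along the sequence of Lemma \ref{l:level}(i) the right-hand side tends to infinity, which is a contradiction.

Finally, let $S$ be a Weingarten sphere. Its umbilic set is non-empty, by the Poincar\'e--Hopf theorem. If this set were connected and not all of $S$, then each component of its complement would be a disc of total curvature zero. We have just shown this to be impossible.
\end{proof}

\end{document}
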